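\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Primitive classes and the transcendental Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\def\H{{\rm H}}
\def\NS{{\rm NS}}
\def\Gal{{\rm Gal}}
\def\Pic{{\rm Pic}}
\def\Br{{\rm Br}}
\def\Ker{{\rm Ker}}
\def\Coker{{\rm Coker}}
\def\Hom{{\rm Hom}}
\def\Im{{\rm Im}}
\def\tors{{\rm tors}}
\def\Ga{\Gamma}
\def\ov{\overline}
\def\lra{\longrightarrow}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}

\begin{document}

\maketitle

{\bf Abstract}

\noindent Colliot-Th\'el\`ene and Skorobogatov proved that on a smooth
projective variety in characteristic zero, the Brauer classes coming from
the ground field have finite index among the Galois-invariant geometric
Brauer classes. We give a short proof. A fixed multiple of an invariant
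Brauer class lifts to an invariant primitive cohomology class, and a fixed
multiple of such a class descends. The geometric input is the
Hodge--Riemann relations in degrees 1 and 2. The proof gives an explicit
bound over every field of characteristic zero.

\bigskip

{\bf R\'esum\'e}

\noindent Nous donnons une d\'emonstration courte du th\'eor\`eme de
finitude de Colliot-Th\'el\`ene et Skorobogatov pour la descente des
classes de Brauer. Elle repose sur les relations de Hodge--Riemann en
degr\'es 1 et 2, et fournit une borne explicite sur tout corps de
caract\'eristique z\'ero.

\medskip

MSC-class: 14F22; 14F20, 14C30

\section*{Introduction}

Fix a field $k$ of characteristic zero, with algebraic closure $\ov k$ and
Galois group $\Ga=\Gal(\ov k/k)$. For a smooth, projective, geometrically
integral $k$-variety $X$, extension of scalars to $\ov X=X\times_k\ov k$
defines a homomorphism
$$\alpha:\Br(X)\lra\Br(\ov X)^\Ga,$$
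whose image is the {\it transcendental} Brauer group. Skorobogatov and
Zarhin \cite{SZ} asked whether the image and the target of $\alpha$ are
finite when $k$ is finitely generated. The two questions are equivalent,
by the following theorem of Colliot-Th\'el\`ene and Skorobogatov
\cite[Thm.~2.1]{CTS}.

\medskip

{\it Over any field $k$ of characteristic zero, the cokernel of $\alpha$
is finite.}

\medskip

The purpose of this note is to give a simpler proof of that theorem.

The proof in \cite[\S2]{CTS} studies an obstruction in
$\H^2(k,\Pic(\ov X))$. After enlarging $k$, one restricts to several
curves, on which the obstruction vanishes by Tsen's theorem. One must then
show that $\Pic(\ov X)$ is, up to isogeny, a direct factor of the sum of
the Picard groups of these curves. This takes Bertini's theorem, a
Lefschetz connectedness theorem, the Picard variety, Poincar\'e's complete
reducibility theorem and Matsusaka's theorem. Yuan \cite{Yuan} carries out
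the same method in all characteristics. A second method
\cite[\S\S3--4]{CTS} identifies part of the obstruction with the boundary
map of a 2-extension and uses Lieberman's theorem on 1-cycles. It gives
bounds when $\H^1(X,O_X)=0$ or $k$ is a number field. Finally, Diaz
\cite{Diaz} extends the theorem to higher Brauer groups over finitely
generated fields, without estimates. He uses the hard Lefschetz theorem in
all degrees to decompose the cohomology complex up to isogeny, following
Deligne \cite{Del}, and he separately splits the cycle class map by means
of absolute Hodge classes.

Here is our argument. Let $d=\dim X$, let $h$ be an ample line bundle on
$X$, and let $\mu$ be the sheaf of all roots of unity. By the Hodge index
theorem, a fixed multiple of an invariant Brauer class has an invariant
lift $t\in\H^2(\ov X,\mu)$ which is orthogonal to all divisors. In
particular $t$ is orthogonal to $h$, so it is {\it primitive}:
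$t\,h^{d-1}=0$. In the Hochschild--Serre spectral sequence we therefore have
$$(d_2t)\,h^{d-1}=d_2(t\,h^{d-1})=0.$$
Multiplication by $h^{d-1}$ is an isogeny on $\H^1$, so a fixed integer
kills $d_2t$. The degree of any closed point kills $d_3$, and the theorem
follows.

Neither of the two devices is new. The orthogonal complement of the
divisor classes is used in \cite[Prop.~2.5]{SZ}, in \cite[\S4.1]{CTS} and
in \cite[\S2.2]{Yuan}. The displayed identity is the basic step of the
degeneration argument of Blanchard and Deligne \cite{Del}. Its use for
Brauer groups is due to Diaz, whose paper is the closest to this one. The
simplification comes from linking the two devices directly with torsion
coefficients: the first produces exactly the classes to which the second
applies at once. As a result we need no decomposition of the cohomology,
no hard Lefschetz theorem beyond $\H^1$, and no passage through
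$\ell$-adic lattices. We do not enlarge $k$, choose curves, or use the
Picard variety. Like \cite{CTS}, and unlike \cite{Yuan}, we treat only
characteristic zero.

Section \ref{prelim} recalls standard facts, and the theorem is proved in
Section \ref{finite}. The rest is not needed for finiteness. In Section
\ref{bounds} we recover the bounds of \cite{CTS} and give one that holds
for all $k$ and $X$. Section \ref{surfaces} has some examples.

\section{Preliminaries}\label{prelim}

We keep the notation $k,\Ga,X,d,h$; note that $h$ is defined over $k$.
Cohomology of schemes is \'etale, and $\Br=\H^2(-,\G_m)$. For $d\leq1$ one
has $\Br(\ov X)=0$, so we assume $d\geq2$. Put
$\Q/\Z(j)=\varinjlim_n\mu_n^{\otimes j}$, so that $\mu=\Q/\Z(1)$. We write
$x\mapsto xL$ for cup product with the first Chern class of a line bundle
$L$. It raises the degree by 2 and the twist by 1.

\subsection{The Kummer and Hochschild--Serre sequences}

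Since $\ov X$ is regular, $\Br(\ov X)$ is torsion
\cite[II, Prop.~1.4]{Gr}. The Kummer sequences thus give an exact sequence
of $\Ga$-modules
\begin{equation}\label{kummer}
\Pic(\ov X)\otimes\Q/\Z\lra\H^2(\ov X,\mu)
\stackrel{\pi}{\lra}\Br(\ov X)\lra0 .
\end{equation}
The map $\pi$ is induced by $\mu\subset\G_m$. Hence $\pi(t)\in\Im(\alpha)$
whenever $t$ comes from $\H^2(X,\mu)$. In that case we say that $t$
{\it descends}.

Consider the Hochschild--Serre spectral sequences
$$E_2^{p,q}=\H^p(k,\H^q(\ov X,\Q/\Z(j)))\Rightarrow\H^{p+q}(X,\Q/\Z(j)).$$
A class $t\in\H^2(\ov X,\mu)^\Ga$ descends if and only if $d_2t=0$ and
$d_3t=0$. We use one formal property of each differential.

\medskip

(A) {\it Multiplication by $h$ commutes with $d_2$.}

Indeed, $c_1(h)\in\H^2(X,\mu_n)$ defines morphisms
$\mu_n^{\otimes j}\to\mu_n^{\otimes(j+1)}[2]$ in the derived category of
sheaves on $X$. The spectral sequence is functorial for such morphisms,
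and we pass to the direct limit over $n$.

\medskip

(B) {\it For $j=1$, the map $d_3:E_3^{0,2}\to E_3^{3,0}$ is killed by the
index $\iota$ of $X$, the greatest common divisor of the degrees of its
closed points.}

Indeed, $E_3^{3,0}$ is a quotient of $\H^3(k,\mu)$, and the values of $d_3$
are represented by elements of $\Ker[\H^3(k,\mu)\to\H^3(X,\mu)]$. Such an
element vanishes over the residue field of any closed point. By
corestriction it is killed by the degree of that point.

\subsection{Complex cohomology}\label{complex}

The pair $(\ov X,h)$ has a model $X_0$ over a countable algebraically
closed subfield $k_0\subset\ov k$. Embed $k_0$ in $\C$ and put
$V=X_0(\C)$. Invariance under extension of algebraically closed fields
and the comparison theorem \cite[Cor.~VI.4.3, Thm.~III.3.12]{EC} give
isomorphisms of groups
$$\H^i(\ov X,\Q/\Z(j))\cong\H^i(V,\Q/\Z),$$
compatible with multiplication by first Chern classes. Line bundles on
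$\ov X$, on $X_0$ and on $V$ give the same Chern classes. (A line bundle
over a larger field spreads out over a connected $k_0$-variety, and its
class equals that of the fibre at any $k_0$-point.) These classes form the
N\'eron--Severi group $\NS\subset\H^2(V,\Z)$. Put $N=\NS/\tors$.

The Galois modules and equivariant maps in the proof are defined on
$\ov X$. We use $V$ only to compute kernels and cokernels as abelian groups.

Poincar\'e duality says that cup product and evaluation on $V$ identify
\begin{equation}\label{PD}
\H^i(V,\Q/\Z)=\Hom(\H^{2d-i}(V,\Z),\Q/\Z).
\end{equation}
The Hodge--Riemann relations \cite[Thm.~6.32]{Voi} contain the following
statement, which we need only for $q=1$ and $q=2$.

\medskip

(HR) {\it Let $x\in\H^{a,b}(V)$, with $q=a+b\leq d$. If $x\,h^{d-q+1}=0$
and $\int_Vx\,\ov x\,h^{d-q}=0$, then $x=0$.}

\begin{lem}\label{HR}
{\rm (i)} The map $h^{d-1}:\H^1(V,\Z)\to\H^{2d-1}(V,\Z)$ is injective, with
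finite cokernel.

{\rm (ii)} The form $\langle x,y\rangle=\int_Vxy\,h^{d-2}$ is
non-degenerate on $N_\Q=N\otimes\Q$.
\end{lem}
{\it Proof.} (i) Write an element of the kernel as $\omega+\ov\omega$, with
$\omega$ of type $(1,0)$. Comparing types gives $\omega\,h^{d-1}=0$, so
$\omega=0$ by (HR). As $\H^1(V,\Z)$ is torsion-free, the map is injective.
Its source and target have the same rank.

(ii) An element $x$ of the radical is real, of type $(1,1)$, and satisfies
$\langle x,h\rangle=\langle x,x\rangle=0$. So $x=0$ by (HR). QED

\medskip

Let $N^*\subset N_\Q$ be the lattice dual to $N$ for this form. We denote by
\begin{itemize}
\item $\eta_h$ the exponent of the cokernel in (i),
\item $\delta_h$ the exponent of $N^*/N$,
\item $\nu_0$ the exponent of $\NS_\tors$.
\end{itemize}

\section{Proof of the main theorem via primitive classes}

\subsection{Finiteness}\label{finite}

\begin{theo}\label{main}
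For every smooth, projective, geometrically integral variety $X$ over a
field $k$ of characteristic zero, the map
$\alpha:\Br(X)\to\Br(\ov X)^\Ga$ has finite cokernel. For $d\geq2$ this
cokernel is killed by $\iota\,\eta_h\delta_h\nu_0$.
\end{theo}
{\it Proof.} Consider the $\Ga$-submodule
$$T=\{t\in\H^2(\ov X,\mu)\ :\ t\,L\,h^{d-2}=0\ \text{ for all }
L\in\Pic(\ov X)\}.$$

{\it Step 1: if $b\in\Br(\ov X)^\Ga$, then $\delta_h\nu_0b\in\pi(T^\Ga)$.}

On $V$, the group $T$ is the kernel of
$$\varphi:\H^2(V,\Q/\Z)\to\Hom(\NS,\Q/\Z),\qquad
\varphi(x)(L)=\int_Vx\,L\,h^{d-2}.$$
By (\ref{kummer}), $\Ker(\pi)$ is the image of the natural map $\kappa$
from $\NS\otimes\Q/\Z=N_\Q/N$ to $\H^2(V,\Q/\Z)$. By Lemma \ref{HR}(ii),
$\varphi\kappa$ is the composite
$$N_\Q/N\twoheadrightarrow N_\Q/N^*=\Hom(N,\Q/\Z)\subset\Hom(\NS,\Q/\Z).$$
Its kernel is killed by $\delta_h$ and its cokernel by $\nu_0$.

Write $b=\pi(x)$, and choose $y$ with $\varphi\kappa(y)=\nu_0\varphi(x)$.
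Then $u=\nu_0x-\kappa(y)$ lies in $T$, and $\pi(u)=\nu_0b$. For
$\sigma\in\Ga$, the difference $\sigma u-u$ lies in
$T\cap\Ker(\pi)=\kappa(\Ker(\varphi\kappa))$, which is killed by
$\delta_h$. So $\delta_hu\in T^\Ga$.

\medskip

{\it Step 2: if $t\in T^\Ga$, then $\iota\,\eta_ht$ descends.}

By (\ref{PD}), multiplication by $h^{d-1}$ on $\H^1(V,\Q/\Z)$ is obtained
by applying the exact functor $\Hom(-,\Q/\Z)$ to the map of Lemma
\ref{HR}(i). Hence we have an exact sequence of $\Ga$-modules
$$0\lra F\lra\H^1(\ov X,\mu)\stackrel{h^{d-1}}{\lra}
\H^{2d-1}(\ov X,\Q/\Z(d))\lra0$$
with $\eta_hF=0$. Taking $L=h$ in the definition of $T$ gives
$t\,h^{d-1}=0$, so $(d_2t)\,h^{d-1}=0$ by (A). Thus
$d_2t\in\H^2(k,\H^1(\ov X,\mu))$ comes from $\H^2(k,F)$, and
$d_2(\eta_ht)=0$. By (B), $d_3(\iota\,\eta_ht)=0$.

\medskip

The two steps show that $\iota\,\eta_h\delta_h\nu_0$ kills
$\Coker(\alpha)$. By (\ref{kummer}) and (\ref{PD}), this group is a
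subquotient of $(\Q/\Z)^r$ for some $r$. Every finite subgroup of
$(\Q/\Z)^r$ is generated by $r$ elements, and subquotients inherit this
property. A subquotient killed by an integer $n>0$ is therefore finite, of
order dividing $n^r$. QED

\subsection{Bounds}\label{bounds}

Let $H=\H^2(V,\Z)/\tors$, of rank $b_2$, and let $\rho$ be the rank of $N$.
Let $S\subset H$ be the orthogonal of $N$ for $\langle\ ,\ \rangle$. By
Lemma \ref{HR}(ii) we have $H_\Q=N_\Q\oplus S_\Q$, and the first projection
embeds $H/(N\oplus S)$ in $N^*/N$. So the exponent $\varepsilon_0$ of
$H/(N\oplus S)$ divides $\delta_h$. Write $\gamma$ and $\gamma_0$ for the
order and the exponent of $\H^3(V,\Z)_\tors$.

\begin{theo}\label{est}
Let $m$ be a positive integer such that $mt$ descends for every
$t\in T^\Ga$. Then $\Coker(\alpha)$ has exponent dividing
$\gamma_0\varepsilon_0m$ and order dividing
$\gamma(\varepsilon_0m)^{b_2-\rho}$. One can take:

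{\rm (i)} $m=\iota\,\eta_h$ in all cases;

{\rm (ii)} $m=\nu_0$ if $\H^1(X,O_X)=0$ and $\H^3(k,\G_m)\to\H^3(X,\G_m)$
is injective;

{\rm (iii)} $m=2\nu_0$ if $k$ is a number field, and $m=\nu_0$ if it is a
totally imaginary number field.
\end{theo}
{\it Proof.} We have the exact sequence
$$0\to H_\Q/H\to\H^2(V,\Q/\Z)\to\H^3(V,\Z)_\tors\to0,$$
and $T\cap(H_\Q/H)=(N^*\oplus S_\Q)/H$. So the divisible group
$T^0=S_\Q/S$ has finite index in $T$. It is then the maximal divisible
subgroup of $T$, and is stable under $\Ga$. Put $B=\pi(T^0)$. As
$\Ker(\pi)$ is the image of $N_\Q$, we have $B=\pi(H_\Q/H)$ and
$\Br(\ov X)/B\cong\H^3(V,\Z)_\tors$.

An element of $T^0\cap\Ker(\pi)$ is represented by some $s\in S_\Q$ such
that $n+s\in H$ for some $n\in N_\Q$. Then
$\varepsilon_0(n+s)\in N\oplus S$, so $\varepsilon_0s\in S$. Thus
$\varepsilon_0$ kills $T^0\cap\Ker(\pi)$, and as in Step 1 we get
$\varepsilon_0B^\Ga\subset\pi(T^\Ga)$. The image of $B^\Ga$ in
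$\Coker(\alpha)$ is therefore a subquotient of
$T^0\cong(\Q/\Z)^{b_2-\rho}$ killed by $\varepsilon_0m$. The quotient of
$\Coker(\alpha)$ by this image is a subquotient of $\H^3(V,\Z)_\tors$.
Both bounds follow.

Case (i) is Step 2. In cases (ii) and (iii) we show that $mt$ descends for
every $t\in\H^2(\ov X,\mu)^\Ga$. Since $\ov k^*/\mu$ is uniquely divisible,
$\H^3(k,\mu)=\H^3(k,\G_m)$. This group injects into $\H^3(X,\mu)$ in case
(ii), and is zero in case (iii) \cite[Cor.~I.4.21]{ADT}. By the proof of
(B), $d_3=0$.

It remains to see that $m$ kills the target of $d_2$. Let $A$ be the Picard
variety of $X$. The module $\H^1(\ov X,\mu)=\Pic(\ov X)_\tors$ is an
extension of $\NS_\tors$ by $A(\ov k)_\tors$. Moreover
$\H^2(k,A(\ov k)_\tors)=\H^2(k,A)$, because $A(\ov k)/\tors$ is uniquely
divisible. In case (ii), $A=0$. In case (iii), $\H^2(k,A)$ is the sum of
the groups $\H^2(k_v,A)$ over the real places $v$
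\cite[Thm.~I.6.26(c)]{ADT}, each of which is killed by 2. QED

\medskip

\noindent{\bf Remarks}

1. Since $\iota$ divides $\int_Vh^d$, case (i) bounds the order of
$\Coker(\alpha)$ in terms of the complex polarised variety $(V,h)$ alone.

2. Cases (ii) and (iii) are the bounds of \cite[Thms.~4.2, 4.3]{CTS}. The
group called $E$ there is $H/(N\oplus S)$, because the classes $Lh^{d-2}$
span the rational 1-cycles modulo numerical equivalence.

3. The bound of \cite[Thm.~2.2]{CTS} follows in the same way. Suppose that
the group $N_1$ of 1-cycles on $\ov X$ modulo numerical equivalence has a
basis represented by cycles defined over an extension $k'/k$ of degree
$\lambda$. Let $\delta_0$ be the exponent of the cokernel of
$N\to\Hom(N_1,\Z)$. In Step 1, replace $\varphi$ by the map to
$(\Q/\Z)^\rho$ given by evaluation on these cycles. Now $\varphi\kappa$ is
onto, with kernel killed by $\delta_0$. So $\delta_0b$ has a lift fixed by
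$\Gal(\ov k/k')$, and its trace is a $\Ga$-invariant lift of
$\lambda\delta_0b$. In cases (ii) and (iii) it follows that
$\lambda\delta_0m$ kills $\Coker(\alpha)$.

\section{Applications to surfaces}\label{surfaces}

For a surface, $\langle\ ,\ \rangle$ is the intersection form, and
$\delta_h=\delta_0$ does not depend on $h$.

\begin{prop}\label{surf}
Suppose that $X$ is a surface with a zero-cycle of degree $1$, and that
$h:\H^1(V,\Z)\to\H^3(V,\Z)$ is surjective. Then $\Coker(\alpha)$ is killed
by $\delta_0$ and has order dividing $\delta_0^{\,b_2-\rho}$.
\end{prop}
{\it Proof.} We have $\iota=\eta_h=1$. By Lemma \ref{HR}(i),
$\H^3(V,\Z)\cong\H^1(V,\Z)$ is torsion-free, so $\gamma=1$. Apply Theorem
\ref{est}(i). QED

\medskip

\noindent{\bf Examples}

1. For a K3 surface the condition on $h$ is empty, as $\H^3(V,\Z)=0$.
Compare \cite[Prop.~5.1]{CTS}.

2. Let $X=C_1\times C_2$ be a product of curves with a $k$-point, and let
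$h$ be the sum of the two fibres through that point. The K\"unneth formula
shows that the condition holds. This gives \cite[Prop.~5.2]{CTS}, which
needed a separate argument there.

3. Let $X$ be an abelian surface with an ample line bundle $h$ of
self-intersection 2. In a suitable basis of $\H^1(V,\Z)$ one has
$h=e_1\wedge e_2+e_3\wedge e_4$, so the condition holds again.

\end{document}
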